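\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Exp}{\mathbb E}
\newcommand{\Rate}{\mathcal R}
\newcommand{\Rcl}{\mathcal R_{\rm cl}}
\newcommand{\Bound}{\mathcal B}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
\newcommand{\step}[2]{\medskip\noindent{\bf Step #1: #2.}}

\title{A variational transition state bound for quantum reaction rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In classical mechanics, a thermal reaction rate is at most the equilibrium flux through any surface separating reactants from products. The quantum transition state theories based on Feynman loops do not share this property. We show that it is restored by averaging over the dividing surface. For a reaction coordinate $\varphi$ which rises from $0$ to $1$ across a bottleneck, the exact quantum rate satisfies
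\[
\Rate\le\frac1{\sqrt{2\pi\beta}}\int\Big(\frac1\beta\int_0^\beta|\nabla\varphi(\gamma_s)|^2ds\Big)^{1/2}d\mu_\beta(\gamma),
\]
where $\mu_\beta$ is the Feynman--Kac measure on loops. This holds in every dimension, at every temperature and for every $\hbar$, with no assumption on trapping or resonances. The constant is optimal, and the classical limit is Wigner's variational principle.

We also deduce explicit, dimension independent bounds by the classical flux and by Eyring's formula. The main step is a convex domination property of the measure in the Bessis--Moussa--Villani theorem.
\end{abstract}

\section{Introduction}

In the Born--Oppenheimer description, a chemical reaction is the motion of a point $q\in\R^d$, in a potential $V$, from a reactant region to a product region. We use mass weighted coordinates and write $\beta$ for the inverse temperature. By the rate, we always mean the rate constant multiplied by the partition function of the reactants.

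Transition state theory \cite{Eyring,Wigner} estimates the rate without solving the equations of motion. If a surface $\Sigma$ separates the two regions, then the classical equilibrium flux across it, in one direction, is
\begin{equation}\label{eClassical}
\Rcl(\Sigma)=c_\hbar\int_\Sigma e^{-\beta V}dS,\qquad c_\hbar=(2\pi\beta)^{-1/2}(2\pi\beta\hbar^2)^{-d/2}.
\end{equation}
Every reactive trajectory crosses $\Sigma$. Hence, as Wigner observed, \eqref{eClassical} is an upper bound for the classical rate, and it can be minimized over $\Sigma$.

A long standing problem is to find the quantum counterpart: an equilibrium flux which bounds the exact rate from above, can be optimized, and reduces to \eqref{eClassical} as $\hbar\to0$. The history of the subject is reviewed in \cite{PollakTalkner}. To describe the problem, let $\varphi$ be a smooth function which is $0$ on the reactant side and $1$ on the product side, and put
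\[
H=-\frac{\hbar^2}2\Delta+V,\qquad F=\frac i\hbar[H,\varphi],\qquad F_\beta=e^{-\beta H/2}Fe^{-\beta H/2}.
\]
The exact quantum rate \cite{MST} is
\begin{equation}\label{eRate}
\Rate=\tr(F_\beta P_+),
\end{equation}
where $P_+$ projects onto the scattering states which end on the product side.

Rigorous bounds obtained from operator inequalities go back to McLafferty and Pechukas \cite{MP} and Pollak \cite{Pollak}. A simple bound of this kind is the trace of the positive part of $F_\beta$. It requires the spectrum of an operator in $d$ variables, and it gives no evident comparison with \eqref{eClassical} at fixed $\hbar$. Near a saddle point, quantum normal forms give expansions in $\hbar$ \cite{WSW}, but not inequalities.

The theories which keep the form of an equilibrium flux replace the point $q$ by a Feynman loop. These are the centroid theory of Gillan and of Voth, Chandler and Miller \cite{Gillan,VCM}, and the more general ring polymer theory \cite{CM,HA}. The lack of a proven upper bound for centroid methods is noted in \cite{MJS}. Hele and Althorpe \cite{HA} found that the ring polymer flux can fall below the exact rate, since coherent recrossing can increase the rate. Jang and Voth \cite{JV} record a broad consensus that no unique quantum theory retains all the properties of the classical one.

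We show that the upper bound property is recovered by using a family of surfaces. Let $\mu_\beta$ be the Feynman--Kac measure on loops $\gamma:[0,\beta]\to\R^d$, and define
\begin{equation}\label{eBound}
A(\gamma)=\Big(\frac1\beta\int_0^\beta|\nabla\varphi(\gamma_s)|^2ds\Big)^{1/2},\qquad
\Bound[\varphi]=\frac1{\sqrt{2\pi\beta}}\int A\,d\mu_\beta .
\end{equation}
If $\bar\varphi(\gamma)$ is the mean of $\varphi$ along the loop, the ring polymer flux through the surface $\{\bar\varphi=s\}$ is, in the usual notation, $(2\pi\beta)^{-1/2}\int A\,\delta(\bar\varphi-s)\,d\mu_\beta$. Thus $\Bound[\varphi]$ is the average of this flux over $0\le s\le1$.

\begin{proposition}\label{PMain}
If conditions \ref{CV}--\ref{CNeck} of section \ref{sSetup} hold, then, for all $\beta,\hbar>0$,
\[
\Rate\le\Bound[\varphi]<\infty .
\]
More generally, $\tr(F_\beta Q)\le\Bound[\varphi]$ for every operator $0\le Q\le1$ which commutes with $H$. The constant in \eqref{eBound} cannot be decreased for any $d$, $\beta$ or $\hbar$.
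\end{proposition}

The conditions say that $V$ is bounded below and that the transition region has a finite classical partition function. No behavior at infinity is prescribed in the reactant and product regions, and wells are allowed.

The rate does not depend on how $\varphi$ passes from $0$ to $1$, so the bound can be minimized over $\varphi$. It is the integral of a non-negative function against a positive measure, and it decreases when $V$ is increased. Its classical limit is Wigner's bound.

\begin{proposition}\label{PLimit}
If, in addition, $V$ is continuous, then, for fixed $\beta$,
\[
\lim_{\hbar\to0}\frac{\Bound[\varphi]}{c_\hbar}=\int|\nabla\varphi|e^{-\beta V}dq,
\qquad
\limsup_{\hbar\to0}\frac{\Rate}{c_\hbar}\le\operatorname*{ess\,inf}_{0<s<1}\int_{\{\varphi=s\}}e^{-\beta V}dS .
\]
\end{proposition}

For a flat dividing surface, we obtain closed formulas at fixed $\hbar$. Write $q=(x,y)\in\R\times\R^{d-1}$, with reactants in $x<0$ and products in $x>0$.

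\begin{proposition}\label{PExplicit}
Suppose that conditions \ref{CV} and \ref{CNeck} hold with $D=\{|x|\le1\}$, and that $0\le\beta\hbar\omega<\sqrt2$.
\begin{enumerate}
\item[(i)] If $\Rcl(\{x=s\})\le e^{\beta\omega^2s^2/2}\,\Rcl(\{x=0\})$ for all $s$, then
\[
\Rate\le\frac{\Rcl(\{x=0\})}{1-\beta\hbar\omega/\sqrt2}.
\]
\item[(ii)] If $V(x,y)\ge W(y)-\frac12\omega^2x^2$, with $W$ continuous and bounded below, then
\[
\Rate\le\frac1{1-\beta\hbar\omega/\sqrt2}\;\frac{Z_W}{2\pi\beta\hbar},\qquad Z_W=\tr e^{-\beta(-\frac{\hbar^2}2\Delta_y+W)} .
\]
Equality holds when $\omega=0$ and $V=W$.
\end{enumerate}
\end{proposition}

The quantity $Z_W/(2\pi\beta\hbar)$ is Eyring's formula, with the quantum partition function of the transition state. In part (ii), $V$ itself need not be separable.

These results have limits. They concern distinguishable nuclei on one potential surface. The loss in proposition \ref{PExplicit} is of first order in $\hbar$, whereas the tunnelling correction for an isolated parabolic barrier is of second order. We also do not claim that $\Bound[\varphi]$ is numerically smaller than the operator bounds mentioned above.

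Our method is to study the polynomial $\tr(K+aJ)^n$ in $a$, where $K=e^{-\beta H/n}$ and $J=i[\varphi,K]$. For matrices, the coefficients of such a polynomial are, up to binomial factors, the moments of a positive measure. This is a form of the Bessis--Moussa--Villani conjecture, which was proved by Stahl \cite{Stahl}; see also \cite{LS,Eremenko,Heinavaara}. We show that this measure also dominates the flux carried by any conserved observable. As $n\to\infty$, its moments are determined by the quadratic variation of $\varphi$ along a loop, and it converges to a mixture of Maxwell distributions.

Section \ref{sSetup} lists the conditions and defines the loop measure. Section \ref{sThree} contains three estimates which localize traces near the transition region. In section \ref{sHeisenberg}, we use them to define the rate and to express it through $J$. The matrix inequality is proved in section \ref{sMatrix}, and proposition \ref{PMain} in section \ref{sLimit}. In section \ref{sExplicit}, we prove the other two propositions and the optimality of the constant. The passage from matrices to operators is given in the appendix.

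\section{Setup}\label{sSetup}

We fix a non-empty closed set $D\subset\R^d$, the transition region, and write $r(q)$ for the distance from $q$ to $D$. We assume the following.
\begin{enumerate}
\item\label{CV} The potential $V$ is real, locally integrable and bounded below. The operator $H$ is defined by its quadratic form.
\item\label{CPhi} The function $\varphi:\R^d\to[0,1]$ is $C^2$, has bounded gradient, and takes only the values $0$ and $1$ outside $D$.
\item\label{CNeck} For every $t>0$, $\int e^{-t(V+r)}dq<\infty$.
\end{enumerate}
Condition \ref{CNeck} says that $D$ is a bottleneck. It holds if $D$ is compact, or if $V+r$ grows like a positive power of $|q|$. It fails if $V$ is bounded on a transition region of infinite volume. For a slab, the classical flux is then infinite as well.

Let $\xi$ be the standard Brownian bridge in $\R^d$ on $[0,t]$, with $\xi_0=\xi_t=0$. The loop measure is defined by
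\[
\int G\,d\mu_t=(2\pi t\hbar^2)^{-d/2}\int_{\R^d}\Exp\Big[G(q+\hbar\xi)\,e^{-\int_0^tV(q+\hbar\xi_s)ds}\Big]dq .
\]
It is invariant under cyclic shifts of the loop parameter. For a loop, we put $r(\gamma)=\min_sr(\gamma_s)$.

Adding a constant to $V$, or rescaling $q$ by $\hbar$, multiplies both sides of the inequality in proposition \ref{PMain} by the same factor and preserves the conditions. In sections \ref{sThree}--\ref{sLimit}, we therefore take $V\ge0$ and $\hbar=1$.

By the Feynman--Kac formula \cite{Simon}, $e^{-tH}$ then has a symmetric kernel with
\begin{equation}\label{eKernel}
0\le k_t(q,q')\le(2\pi t)^{-d/2}e^{-|q-q'|^2/2t}.
\end{equation}
Under $\mu_t$, the points $q_j=\gamma_{jt/n}$, $1\le j\le n$, have the density $\prod_{j=1}^nk_{t/n}(q_j,q_{j+1})$, where $q_{n+1}=q_1$.

We write $\|\cdot\|_2$ for the Hilbert--Schmidt norm, and $X_+$ for the positive part of a number or of a self-adjoint operator. Inner products are linear in the second argument.

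\section{Three estimates near the transition region}\label{sThree}

The measure $\mu_t$ usually has infinite mass, and $e^{-tH}$ is usually not trace class. The first two lemmas show that the weight $\rho=e^{-r}$ removes both difficulties. The third shows that commutators with $\varphi$ carry this weight.

\begin{lemma}\label{lLoops}
For $t,a>0$, there is a constant $C$ such that, for every translation invariant function $G\ge0$ of the loop,
\[
\int e^{-ar(\gamma)}G(\gamma)\,d\mu_t\le C\,\Exp\big[e^{a\diam\xi}G(\xi)\big].
\]
\end{lemma}
\begin{proof}
Since $r(\gamma_s)\le r(\gamma)+\diam\gamma$, Jensen's inequality gives
\[
e^{-ar(\gamma)-\int_0^tV(\gamma_s)ds}\le e^{a\diam\gamma}\,\frac1t\int_0^te^{-tV(\gamma_s)-ar(\gamma_s)}ds .
\]
We put $\gamma=q+\xi$, multiply by $G(\xi)$, and integrate in $q$ first. The integral $\int e^{-tV-ar}dq$ is finite by condition \ref{CNeck}.
\end{proof}

The diameter of $\xi$ has Gaussian tails, so all its exponential moments are finite. In particular,
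\begin{equation}\label{eM}
\mathcal L=\{\gamma:r(\gamma)\le1\}\qquad\text{has finite measure}\qquad M=\mu_\beta(\mathcal L).
\end{equation}
Since $A$ is bounded and vanishes outside $\mathcal L$, the quantity $\Bound[\varphi]$ is finite.

\begin{lemma}\label{lTrace}
For every $t>0$, the operator $e^{-tH}\rho$ is trace class.
\end{lemma}
\begin{proof}
For $0\le b<a$, lemma \ref{lLoops} gives
\[
\|\rho^{-b}e^{-tH}\rho^a\|_2^2=\int e^{2br(\gamma_0)-2ar(\gamma_t)}d\mu_{2t}
\le\int e^{2b\diam\gamma}e^{-2(a-b)r(\gamma)}d\mu_{2t}<\infty .
\]
Thus $e^{-2tH}\rho=(e^{-tH}\rho^{1/2})(\rho^{-1/2}e^{-tH}\rho)$ is a product of two Hilbert--Schmidt operators.
\end{proof}

Let $\chi$ be the characteristic function of $\{r\le1\}$, and let $J_t=i[\varphi,e^{-tH}]$.

\begin{lemma}\label{lCommutator}
The operator $J_t$ is trace class, and, as $t\to0$,
\[
\|\rho^{-1}(J_t-\chi J_t\chi)\rho^{-1}\|=o(t).
\]
\end{lemma}
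\begin{proof}
The function $\varphi$ is constant on any segment which avoids $D$. Hence
\begin{equation}\label{eSegment}
\varphi(q)\ne\varphi(q')\quad\Longrightarrow\quad r(q)+r(q')\le|q-q'| .
\end{equation}
The kernel of $J_t$ is $i(\varphi(q)-\varphi(q'))k_t(q,q')$. By \eqref{eKernel} and \eqref{eSegment}, the kernel of $\rho^{-1}J_t\rho^{-1}$ is dominated by $e^{|z|}(2\pi t)^{-d/2}e^{-|z|^2/2t}$, with $z=q-q'$. This operator is therefore bounded. Lemma \ref{lTrace} now shows that $J_{2t}=J_te^{-tH}+e^{-tH}J_t$ is trace class.

By \eqref{eSegment}, the kernel of $J_t-\chi J_t\chi$ vanishes unless $|z|>1$. The integral of the dominating function over $|z|>1$ is exponentially small as $t\to0$.
\end{proof}

\section{The rate and the Heisenberg relation}\label{sHeisenberg}

We now give a precise meaning to \eqref{eRate}. Multiplication by $\varphi$ preserves the form domain of $H$. With $p=-i\nabla$, and for $u,v$ in the domain of $H$, the flux is the form
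\begin{equation}\label{eFlux}
\langle u,Fv\rangle=i\langle Hu,\varphi v\rangle-i\langle\varphi u,Hv\rangle
=\tfrac12\langle u,\nabla\varphi\cdot pv\rangle+\tfrac12\langle\nabla\varphi\cdot pu,v\rangle .
\end{equation}
Thus $F_\beta$ is the self-adjoint part of $(e^{-\beta H/2}1_D)(\nabla\varphi\cdot p\,e^{-\beta H/2})$. The first factor is trace class and the second is bounded, so $F_\beta$ is trace class for every $\beta>0$.

Let $P_{\rm ac}$ be the projection onto the absolutely continuous subspace of $H$.

\begin{lemma}\label{lRate}
The strong limit $P_+=\lim_{t\to\infty}e^{itH}\varphi e^{-itH}P_{\rm ac}$ exists and is an orthogonal projection commuting with $H$. Two functions which satisfy condition \ref{CPhi} and agree outside $D$ give the same $P_+$ and the same $\Rate$.
\end{lemma}
\begin{proof}
Pearson's theorem \cite[Theorem XI.7]{RS} states that $e^{itH}Xe^{-itH}P_{\rm ac}$ converges strongly if $X$ is bounded and the form $[H,X]$ is trace class. It applies to $X=e^{-\beta H/2}\varphi e^{-\beta H/2}$.

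By lemma \ref{lCommutator}, $X$ differs from $\varphi e^{-\beta H}$ by a compact operator, and compact operators contribute zero to the limit. Since $e^{-\beta H}$ has dense range, $P_+$ exists. It commutes with $e^{itH}$, so $P_+=P_{\rm ac}P_+P_{\rm ac}$, and this is self-adjoint. It is a projection because $(\varphi-\varphi^2)e^{-\beta H}$ is compact.

If $\tilde\varphi$ is a second function, then $(\varphi-\tilde\varphi)e^{-tH}$ is trace class for all $t>0$, so $P_+$ is unchanged. The change in $F_\beta$ is $i[H,Y]$, where $Y=e^{-\beta H/2}(\varphi-\tilde\varphi)e^{-\beta H/2}$. By cyclicity of the trace, $\tr(HYP_+)=\tr(YHP_+)$.
\end{proof}

The next lemma is the Heisenberg relation in imaginary time, tested against a conserved observable.

\begin{lemma}\label{lHeisenberg}
Let $0\le Q\le1$ commute with $H$. For $n\ge2$, put $K=e^{-\beta H/n}$ and $J=\chi J_{\beta/n}\chi$. Then, as $n\to\infty$,
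\[
n\tr(QK^{n-1}J)\to\beta\tr(QF_\beta).
\]
\end{lemma}
\begin{proof}
Let $\varepsilon=\beta/n$ and $\tau=(\beta-\varepsilon)/2$. Differentiating $e^{-(\tau+s)H}\varphi e^{-(\tau+\varepsilon-s)H}$ in $s$ and using \eqref{eFlux} gives
\[
e^{-\tau H}J_\varepsilon e^{-\tau H}=\int_0^\varepsilon e^{-sH}F_{\beta-\varepsilon}\,e^{-(\varepsilon-s)H}ds .
\]
Taking the trace against $Q$, we find $\tr(QK^{n-1}J_\varepsilon)=\varepsilon\tr(QF_\beta)$. Since $\tau\ge\beta/4$, replacing $J_\varepsilon$ by $J$ changes the left side by at most
\[
\|e^{-\beta H/4}\rho\|_2^2\;\|\rho^{-1}(J_\varepsilon-J)\rho^{-1}\|=o(1/n).\qedhere
\]
\end{proof}

\section{Convex domination for matrices}\label{sMatrix}

This section contains the main inequality. The existence of the measure below, and the form of its atoms, are known from the work of Stahl \cite{Stahl} and Hein\"avaara \cite{Heinavaara}. The device of separating the roots of a matrix pencil by half planes also comes from that circle of ideas; see \cite{Eremenko}. The additional property which we need is (b). We prove all three properties together.

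\begin{lemma}\label{lMatrix}
Let $K$ be a positive definite matrix, $J$ a Hermitian matrix, and $n\ge2$. There is a finite positive measure $m$ on $\R$, with compact support, such that
\begin{enumerate}
\item[(a)] $\int(1+ax)^n\,dm(x)=\tr(K+aJ)^n$ for all $a$;
\item[(b)] $\int(x-c)_+\,dm(x)\ge\tr\big(QK^{n-1}(J-cK)\big)$ for all real $c$ and all $0\le Q\le1$ which commute with $K$;
\item[(c)] $m(\{0\})\ge\tr(\Pi K\Pi)^n$ for every orthogonal projection $\Pi$ with $J\Pi=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put
\[
B_c=J-cK,\qquad f(c)=\tr\big[((B_c)_+)^n\big],\qquad L(c)=\frac{(-1)^{n-1}}{n!}f^{(n-1)}(c).
\]
We show that $L$ is convex and take $m=L''$.

\step1{The singular points}
By Rellich's theorem, the eigenvalues of $B_c$ can be labelled as real analytic functions $b_j(c)$, with analytic orthonormal eigenvectors $v_j(c)$. The derivative $b_j'=-\langle v_j,Kv_j\rangle$ is bounded above by a negative constant, so each $b_j$ has exactly one zero. We call these zeros singular, and all other values of $c$ regular.

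The function $f=\sum_j(b_j)_+^n$ is $C^{n-1}$, so $L$ is continuous and piecewise analytic. It vanishes to the right of all the singular points. To the left of all of them, it is affine, since $f$ is a polynomial of degree $n$ there.

Let $c_0$ be singular, and let $K_0$ be the compression of $K$ to $\ker B_{c_0}$. For the branches which vanish at $c_0$, the numbers $-b_j'(c_0)$ are the eigenvalues of $K_0$. These branches contribute to $f$ only for $c<c_0$. Hence
\begin{equation}\label{eJump}
L'(c_0+)-L'(c_0-)=\tr K_0^n>0 .
\end{equation}

\step2{Two Herglotz functions}
Fix a regular $c$. For $t\in\Omega=\mathbb C\setminus[\|K\|^{-1},\infty)$, the matrix $(1-tK)^{-1}B_c$ is invertible. An eigenvalue $\kappa$, with unit eigenvector $v$, satisfies
\[
\kappa=\frac{\langle v,B_cv\rangle}{1-t\langle v,Kv\rangle}.
\]
It therefore lies in one of the two sectors
\[
\pm\big\{s/(1-t\lambda):s>0,\ 0\le\lambda\le\|K\|\big\}.
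\]
These are disjoint, because the points $1-t\lambda$ form a segment which avoids $0$. We call $\kappa$ of positive type if it lies in the sector with the plus sign. For real $t$, this means $\kappa>0$. For $\operatorname{Im}t>0$, it means $\operatorname{Im}\kappa>0$.

The sectors vary continuously with $t$, and no eigenvalue vanishes, so the two types never meet. Writing $\sum_+$ for the sum over eigenvalues of positive type, with algebraic multiplicity, we conclude that
\[
\Phi(t,c)=\sum\nolimits_+\kappa,\qquad\Psi(t,c)=-\sum\nolimits_+\kappa^{-1}
\]
are holomorphic for $t\in\Omega$. Both are real on $\Omega\cap\R$ and have non-negative imaginary part in the upper half plane.

Any function $g$ with these properties has a Nevanlinna representation
\[
g(t)=\alpha_0+\alpha_1t+\int\Big(\frac1{s-t}-\frac s{1+s^2}\Big)d\nu(s),
\]
where $\alpha_1\ge0$ and $\nu$ is a positive measure on $[\|K\|^{-1},\infty)$. The atoms are given by $\nu(\{s\})=\lim_{\varepsilon\downarrow0}\varepsilon\operatorname{Im}g(s+i\varepsilon)$. With $[t^k]$ denoting a Taylor coefficient at $0$, it follows that
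\begin{equation}\label{eTaylor}
[t^k]g\ge\int s^{-k-1}d\nu(s)\ge0\qquad(k\ge1).
\end{equation}

We compute the atoms for $g=\Phi$. Let $\lambda$ be an eigenvalue of $K$, with spectral projection $E_\lambda$, and take $t=\lambda^{-1}+i\varepsilon$. As $\varepsilon\downarrow0$,
\[
\varepsilon(1-tK)^{-1}B_c\to i\lambda^{-1}E_\lambda B_c .
\]
The matrix $E_\lambda B_c$ has the same eigenvalues as $E_\lambda B_cE_\lambda$. Also, $\operatorname{Im}\Phi$ is the sum of $(\operatorname{Im}\kappa)_+$ over all eigenvalues $\kappa$. Continuity of eigenvalues gives
\[
\nu(\{\lambda^{-1}\})=\lambda^{-1}\tr(E_\lambda B_cE_\lambda)_+ .
\]
Since $Q$ commutes with each $E_\lambda$, \eqref{eTaylor} implies
\begin{equation}\label{eDomination}
[t^{n-1}]\Phi\ge\sum_\lambda\lambda^{n-1}\tr(E_\lambda B_cE_\lambda)_+\ge\tr(QK^{n-1}B_c).
\end{equation}

\step3{Exchanging derivatives in $t$ and $c$}
Let $t$ be near $0$ and $c$ near a regular point. The eigenvalues of positive type are the zeros of
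\[
\Theta(\kappa)=\det\big(J-(c-t\kappa)K-\kappa\big)
\]
inside a fixed contour in $\operatorname{Re}\kappa>0$. From the form of the determinant, $\partial_t\Theta=-\kappa\,\partial_c\Theta$.

Define $G_k=\sum_+\kappa^k/k$ for integers $k\ne0$, and $G_0=\sum_+\log\kappa$. If $\partial$ is either $\partial_t$ or $\partial_c$, the argument principle and an integration by parts give
\[
\partial G_k=-\frac1{2\pi i}\oint\kappa^{k-1}\frac{\partial\Theta}{\Theta}\,d\kappa .
\]
Hence $\partial_tG_k=-\partial_cG_{k+1}$ for every $k$. Since $\Phi=G_1$ and $\Psi=G_{-1}$, iteration gives
\[
\partial_t^{n-1}\Phi=(-\partial_c)^{n-1}G_n,\qquad\partial_c^2\Phi=\partial_t^2\Psi .
\]
At $t=0$, we have $G_n=f/n$. Therefore, at every regular point,
\begin{equation}\label{eL}
L(c)=[t^{n-1}]\Phi,\qquad L''(c)=n(n+1)\,[t^{n+1}]\Psi\ge0,
\end{equation}
where the sign comes from \eqref{eTaylor}.

\step4{The measure}
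By \eqref{eJump} and \eqref{eL}, the distribution $m=L''$ is a finite positive measure with compact support. Since $L$ and $f$ vanish for large $c$, integration gives
\[
L(c)=\int(x-c)_+\,dm(x),\qquad f(c)=\int(x-c)_+^n\,dm(x).
\]
For sufficiently negative $c$, the second identity reads $\tr(J-cK)^n=\int(x-c)^ndm$. Dividing by $(-c)^n$ and putting $a=-1/c$ proves (a) on an interval, and hence everywhere.

Property (b) follows from \eqref{eDomination} and \eqref{eL} at regular points, and by continuity at singular points. For (c), we may assume that $\Pi\ne0$, so that $c_0=0$ is singular. The range of $\Pi$ lies in $\ker J$, so (c) follows from \eqref{eJump} and the min-max principle.
\end{proof}

We will use the following version for operators. Its proof, by finite rank approximation, is in appendix \ref{sAppendix}.

\begin{lemma}\label{lOperator}
On a separable Hilbert space, let $K\ge0$ be bounded, and let $0\le Q\le1$ commute with $K$. Let $\chi$ be an orthogonal projection with $\chi K$ trace class, and let $J=\chi J\chi$ be self-adjoint and trace class. For $n\ge2$ and $\eta>0$, there is a finite positive measure $m$ on $\R$, with compact support, such that
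\begin{align*}
m(\R)&\le\tr\big[K^n-((1-\chi)K(1-\chi))^n\big]+\eta,\\
\tr(QK^{n-1}J)&\le\int x_+\,dm+\eta,
\end{align*}
and, for $1\le k\le n$,
\[
\Big|\binom nk\int x^kdm-[a^k]\tr\big[(K+aJ)^n-K^n\big]\Big|\le\eta .
\]
\end{lemma}

\section{The limit of many time steps}\label{sLimit}

We now prove the inequality in proposition \ref{PMain}. The bound on the mass in lemma \ref{lOperator} is essential here. Without it, a large mass near $0$ could contribute to $\int x_+dm$ without affecting the limiting moments.

\begin{proof}[Proof of the inequality in proposition \ref{PMain}]
Let $K$ and $J$ be as in lemma \ref{lHeisenberg}. By section \ref{sThree}, they satisfy the hypotheses of lemma \ref{lOperator}.

\step1{Traces as loop integrals}
Let $q_j=\gamma_{j\beta/n}$. If $h_1,\dots,h_n$ are bounded functions and $h_j=\chi h_j$ for some $j$, then
\[
\tr(h_1K\cdots h_nK)=\int\prod_jh_j(q_j)\,d\mu_\beta .
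\]
Indeed, by cyclicity, we may take $j=1$. The left side is then the trace of the product of the Hilbert--Schmidt operators $h_1K$ and $h_2K\cdots h_nK\chi$, which is the integral of the product of their kernels.

Expanding the factors $1-\chi$ and using \eqref{eM}, we obtain
\[
\tr\big[K^n-((1-\chi)K(1-\chi))^n\big]=\int\Big(1-\prod_j(1-\chi(q_j))\Big)d\mu_\beta\le M .
\]
Similarly, since $J=i\chi\varphi K\chi-i\chi K\varphi\chi$,
\[
[a^k]\tr\big[(K+aJ)^n-K^n\big]=\int_{\mathcal L}e_k(z_1,\dots,z_n)\,d\mu_\beta\qquad(k\ge1).
\]
Here $e_k$ is the elementary symmetric polynomial of degree $k$, and
\[
z_j=i\big(\varphi(q_j)-\varphi(q_{j+1})\big)\chi(q_j)\chi(q_{j+1}).
\]

We apply lemma \ref{lOperator} with $\eta=n^{-2}$, push the measure forward by $x\mapsto nx$, and add an atom at $0$ to make the total mass $M+1$. Call the result $m_n$. By lemma \ref{lHeisenberg},
\begin{equation}\label{eBefore}
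\beta\tr(QF_\beta)\le\liminf_{n\to\infty}\int x_+\,dm_n .
\end{equation}
For each fixed $k\ge1$,
\begin{equation}\label{eMoments}
\binom nkn^{-k}\int x^kdm_n=\int_{\mathcal L}e_k(z_1,\dots,z_n)\,d\mu_\beta+O(n^{-2}).
\end{equation}

\step2{Convergence of the integrands}
Let $\pi_l=\sum_jz_j^l$, and let $S=\beta A^2=\int_0^\beta|\nabla\varphi(\gamma_s)|^2ds$. By \eqref{eSegment}, the factors $\chi$ affect $z_j$ only if $|q_j-q_{j+1}|>1$. For each loop, they can therefore be dropped once $n$ is large. The sum $\pi_1$ then telescopes to zero. Also, $\max_j|z_j|\to0$.

For each $q$, the process $\varphi(q+\xi_s)$ is a continuous semimartingale on $[0,\beta]$ with total quadratic variation $S$. Hence, in measure on the finite measure space $\mathcal L$,
\[
\pi_1\to0,\qquad\pi_2\to-S,\qquad\pi_l\to0\quad(l\ge3).
\]
Newton's identities, in the form
\[
\sum_ka^ke_k=\exp\Big(\sum_{l\ge1}(-1)^{l-1}a^l\pi_l/l\Big),
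\]
express $e_k$ as a polynomial in $\pi_1,\dots,\pi_k$ which does not depend on $n$. It follows that $e_k\to[a^k]e^{a^2S/2}$ in measure.

\step3{Uniform integrability}
Let $Y_n=\sum_j|q_j-q_{j+1}|^2$. Since
\[
|z_j|\le\min\big(1,\|\nabla\varphi\|_\infty|q_j-q_{j+1}|\big),
\]
we have $|\pi_l|\le CY_n$ for $l\ge2$. By telescoping, $|\pi_1|$ is at most the number of $j$ with $|q_j-q_{j+1}|>1$, so $|\pi_1|\le Y_n$. Thus $|e_k|\le C_k(1+Y_n)^k$.

Each increment of the bridge is a centered Gaussian with covariance at most $\beta/n$. By Minkowski's inequality, every moment of $Y_n(\xi)$ is bounded uniformly in $n$. Since $Y_n$ is translation invariant, lemma \ref{lLoops} and the Cauchy--Schwarz inequality show that $e_k$ is bounded in $L^2(\mathcal L,\mu_\beta)$. The convergence in step 2 therefore holds in $L^1$.

\step4{The limiting measure}
Let $g$ be a standard real Gaussian variable. Since $\binom nkn^{-k}\to1/k!$, equation \eqref{eMoments} gives, for $k\ge1$,
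\[
\int x^kdm_n\to\int_{\mathcal L}k!\,[a^k]e^{a^2S/2}\,d\mu_\beta=\int_{\mathcal L}\Exp\big[(\sqrt S\,g)^k\big]d\mu_\beta .
\]
Let $m_\infty$ be the distribution of $\sqrt S\,g$ over $\mathcal L$, with a unit atom added at $0$. It has mass $M+1$, and all the moments of $m_n$ converge to those of $m_\infty$.

Since $S$ is bounded, $m_\infty$ has Gaussian tails and is determined by its moments. Hence $m_n\to m_\infty$ weakly. The second moments are bounded, so
\[
\int x_+\,dm_n\to\int x_+\,dm_\infty=\frac1{\sqrt{2\pi}}\int\sqrt S\,d\mu_\beta=\beta\,\Bound[\varphi].
\]
With \eqref{eBefore}, this gives $\tr(QF_\beta)\le\Bound[\varphi]$. The choice $Q=P_+$ gives the bound on the rate.
\end{proof}

\section{Explicit bounds}\label{sExplicit}

We restore $\hbar$ and replace the loop integral by an integral over $\R^d$. The use of Jensen's inequality along the loop is due to Symanzik \cite{Symanzik}. Let $N_\alpha$ be the centered Gaussian density with covariance $\alpha$ times the identity, and let
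\[
\Gamma=\frac1\beta\int_0^\beta N_{\alpha(s)}\,ds,\qquad\alpha(s)=\frac{\hbar^2s(\beta-s)}\beta\le\frac{\beta\hbar^2}4 .
\]

\begin{lemma}\label{lJensen}
For any locally integrable $V$ which is locally bounded below, the integral \eqref{eBound} satisfies
\[
\Bound[\varphi]\le c_\hbar\int\big(\Gamma*|\nabla\varphi|^2\big)^{1/2}e^{-\beta V}dq .
\]
\end{lemma}
\begin{proof}
We have $e^{-\int_0^\beta V(\gamma_s)ds}\le\beta^{-1}\int_0^\beta e^{-\beta V(\gamma_s)}ds$. Both $A$ and the loop measure for $V=0$ are invariant under cyclic shifts. Hence
\[
\Bound[\varphi]\le c_\hbar\int e^{-\beta V(q)}\,\Exp\big[A(q+\hbar\xi)\big]dq .
\]
The Cauchy--Schwarz inequality completes the proof, since $\Exp[A(q+\hbar\xi)^2]=(\Gamma*|\nabla\varphi|^2)(q)$.
\end{proof}

\begin{proof}[Proof of proposition \ref{PLimit}]
As $\hbar\to0$, the function $\Gamma*|\nabla\varphi|^2$ converges pointwise to $|\nabla\varphi|^2$. For $\hbar\le1$, it is at most
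\[
\|\nabla\varphi\|_\infty^2\,\mathbb P\big(\diam\xi\ge r(q)\big)\le Ce^{-2r(q)} .
\]
Lemma \ref{lJensen}, condition \ref{CNeck} and dominated convergence give the required upper limit for $\Bound[\varphi]/c_\hbar$. Fatou's lemma, applied to the definition of $\mu_\beta$, gives the lower limit.

Now let $h:[0,1]\to[0,1]$ be smooth and non-decreasing, with $h(0)=0$ and $h(1)=1$. By lemma \ref{lRate}, $h\circ\varphi$ gives the same rate as $\varphi$. The inequality $\Rate\le\Bound[h\circ\varphi]$ and the coarea formula give
\[
\limsup_{\hbar\to0}\frac\Rate{c_\hbar}\le\int_0^1h'(s)\int_{\{\varphi=s\}}e^{-\beta V}dS\,ds .
\]
We conclude by concentrating $h'$ at any Lebesgue point of the inner integral.
\end{proof}

At fixed $\hbar$, there are two competing errors. If $\varphi$ is too steep, the loss comes from the convolution with $\Gamma$. If $\varphi$ is too gradual, its gradient extends to where the barrier is lower. The two balance at a width of order $\hbar^{1/2}$. The same scaling of a first order multiplier, at a non-degenerate maximum of a potential, is used by Blue and Soffer \cite{BS} to prove decay estimates for waves.

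\begin{proof}[Proof of proposition \ref{PExplicit}]
It is enough to prove the inequalities for $\omega>0$, since the case $\omega=0$ follows by letting $\omega\downarrow0$.

Take $\varphi=\int_{-\infty}^xw$, where $w\in C_c^\infty(\R)$ is a probability density. Condition \ref{CNeck} holds for every slab $\{|x|\le R\}$. By lemma \ref{lRate}, all these functions give the same rate. We take $w$ to be a smoothly truncated and normalized copy of $N_{\sigma^2}$. For any $\eta>0$, we can arrange that $w\le(1+\eta)N_{\sigma^2}$.

Let $\tau^2=\sigma^2+\beta\hbar^2/2$. In one dimension, for $\alpha\le\beta\hbar^2/4$,
\[
(N_\alpha*N_{\sigma^2}^2)(x)=\frac{e^{-x^2/(\sigma^2+2\alpha)}}{2\pi\sigma\sqrt{\sigma^2+2\alpha}}\le\frac{e^{-x^2/\tau^2}}{2\pi\sigma^2}.
\]
Put $u=\beta\hbar\omega/\sqrt2$, and choose $\sigma$ by $\beta\omega^2\sigma^2=u-u^2$. Then $\beta\omega^2\tau^2=u$, and
\begin{equation}\label{eGauss}
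\int_\R(\Gamma*w^2)^{1/2}e^{\beta\omega^2x^2/2}dx
\le(1+\eta)\frac\tau\sigma(1-\beta\omega^2\tau^2)^{-1/2}=\frac{1+\eta}{1-u}.
\end{equation}

For (i), lemma \ref{lJensen} gives
\[
\Rate\le\Bound[\varphi]\le\int_\R(\Gamma*w^2)^{1/2}(s)\,\Rcl(\{x=s\})\,ds .
\]
We apply the hypothesis and \eqref{eGauss}, and let $\eta\to0$.

For (ii), replacing $V$ by $W(y)-\frac12\omega^2x^2$ in the loop measure can only increase $\Bound[\varphi]$. The integral then factors. The loops in $y$ contribute $Z_W$. For the loops in $x$, we apply lemma \ref{lJensen} in one dimension, where $c_\hbar=(2\pi\beta\hbar)^{-1}$, and then \eqref{eGauss}.

Finally, if $V=W(y)$, the motion in $x$ is free and $P_+=1_{\{p_x>0\}}$. Thus
\[
\Rate=Z_W\,\frac1{2\pi\hbar}\int w\,dx\int_0^\infty pe^{-\beta p^2/2}dp=\frac{Z_W}{2\pi\beta\hbar}.\qedhere
\]
\end{proof}

For $V=W(y)=|y|^2$, or $V=0$ if $d=1$, this proof shows that $\inf_\varphi\Bound[\varphi]=\Rate>0$. The constant in \eqref{eBound} is therefore optimal, which completes the proof of proposition \ref{PMain}.

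\subsection{Summary of the bounds}

Under conditions \ref{CV}--\ref{CNeck}, for all $\beta,\hbar>0$,
\[
\Rate\;\le\;\frac1{\sqrt{2\pi\beta}}\int\Big(\frac1\beta\int_0^\beta|\nabla\varphi(\gamma_s)|^2ds\Big)^{1/2}d\mu_\beta
\;\le\;c_\hbar\int\big(\Gamma*|\nabla\varphi|^2\big)^{1/2}e^{-\beta V}dq .
\]
For continuous $V$, both bounds are asymptotic, as $\hbar\to0$, to the classical flux averaged over the level sets of $\varphi$.

\appendix
\section{Reduction to matrices}\label{sAppendix}

\begin{proof}[Proof of lemma \ref{lOperator}]
The lemma involves the finitely many numbers
\begin{equation}\label{eNumbers}
\tr(QK^{n-1}J),\qquad[a^k]\tr\big[(K+aJ)^n-K^n\big],\qquad\tr\big[K^n-((1-\chi)K(1-\chi))^n\big].
\end{equation}
We make two replacements, each of which changes these numbers by at most $\eta/2$.

First, let $E$ run through finite rank projections increasing to $\chi$. Then $EJE\to J$ and $EK\to\chi K$ in trace norm. Hence the numbers \eqref{eNumbers} for the pair $(EJE,E)$ converge to those for $(J,\chi)$. We fix a sufficiently large $E$ and put $\tilde J=EJE$.

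Second, we replace $K$ by $\tilde K=h(K)$, where $h$ is a strictly positive step function which is uniformly close to the identity on $[0,\|K\|]$. The operators in \eqref{eNumbers} now have ranks bounded independently of $h$. Their traces therefore converge as $\|\tilde K-K\|\to0$. The operator $Q$ commutes with $\tilde K$.

Since $\tilde K$ has finite spectrum, the images of the range of $E$ under its spectral projections span a finite dimensional space $\mathcal K$. This space contains the range of $E$ and reduces $\tilde K$, $\tilde J$ and $E$. The compression of $Q$ to $\mathcal K$ lies between $0$ and $1$ and commutes with $\tilde K$. Restricting to $\mathcal K$ does not change the numbers \eqref{eNumbers}, because $\tilde J$ and $E$ vanish on $\mathcal K^\perp$.

We apply lemma \ref{lMatrix} on $\mathcal K$, with $\Pi=1-E$, and delete the atom of $m$ at $0$. This does not affect $\int x_+dm$ or the moments of positive order. Property (a) gives the moments, and property (b) with $c=0$ gives the bound on the flux. By (a) with $a=0$ and by (c), the remaining mass is at most $\tr[\tilde K^n-(\Pi\tilde K\Pi)^n]$.
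\end{proof}

\begin{thebibliography}{99}
\bibitem{BS} P. Blue and A. Soffer, Improved decay rates with small regularity loss for the wave equation about a Schwarzschild black hole, arXiv preprint (2006).
\bibitem{CM} I. R. Craig and D. E. Manolopoulos, Chemical reaction rates from ring polymer molecular dynamics, J. Chem. Phys. 122 (2005), 084106.
\bibitem{Eremenko} A. Eremenko, Herbert Stahl's proof of the BMV conjecture, Sb. Math. 206 (2015), 87.
\bibitem{Eyring} H. Eyring, The activated complex in chemical reactions, J. Chem. Phys. 3 (1935), 107.
\bibitem{Gillan} M. J. Gillan, Quantum-classical crossover of the transition rate in the damped double well, J. Phys. C 20 (1987), 3621.
\bibitem{Heinavaara} O. Hein\"avaara, Tracial joint spectral measures, Invent. Math. 239 (2025).
\bibitem{HA} T. J. H. Hele and S. C. Althorpe, Derivation of a true ($t\to0_+$) quantum transition-state theory. I, J. Chem. Phys. 138 (2013), 084108; arXiv:1307.3729.
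\bibitem{JV} S. Jang and G. A. Voth, Can quantum transition state theory be defined as an exact $t=0_+$ limit?, J. Chem. Phys. 144 (2016), 084110; arXiv:1511.01072.
\bibitem{LS} E. H. Lieb and R. Seiringer, Equivalent forms of the Bessis--Moussa--Villani conjecture, J. Stat. Phys. 115 (2004), 185.
\bibitem{MP} F. J. McLafferty and P. Pechukas, Quantum transition state theory, Chem. Phys. Lett. 27 (1974), 511.
\bibitem{MST} W. H. Miller, S. D. Schwartz and J. W. Tromp, Quantum mechanical rate constants for bimolecular reactions, J. Chem. Phys. 79 (1983), 4889.
\bibitem{MJS} G. Mills, H. J\'onsson and G. K. Schenter, Reversible work transition state theory: application to dissociative adsorption of hydrogen, Surf. Sci. 324 (1995), 305; arXiv:chem-ph/9411012.
\bibitem{Pollak} E. Pollak, A new quantum mechanical transition state theory, J. Chem. Phys. 74 (1981), 6765.
\bibitem{PollakTalkner} E. Pollak and P. Talkner, Reaction rate theory: what it was, where is it today, and where is it going?, Chaos 15 (2005), 026116.
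\bibitem{RS} M. Reed and B. Simon, \emph{Methods of Modern Mathematical Physics III: Scattering Theory}, Academic Press, 1979.
\bibitem{Simon} B. Simon, \emph{Functional Integration and Quantum Physics}, Academic Press, 1979.
\bibitem{Stahl} H. R. Stahl, Proof of the BMV conjecture, Acta Math. 211 (2013), 255.
\bibitem{Symanzik} K. Symanzik, Proof and refinements of an inequality of Feynman, J. Math. Phys. 6 (1965), 1155.
\bibitem{VCM} G. A. Voth, D. Chandler and W. H. Miller, Rigorous formulation of quantum transition state theory and its dynamical corrections, J. Chem. Phys. 91 (1989), 7749.
\bibitem{WSW} H. Waalkens, R. Schubert and S. Wiggins, Wigner's dynamical transition state theory in phase space: classical and quantum, Nonlinearity 21 (2008), R1.
\bibitem{Wigner} E. Wigner, The transition state method, Trans. Faraday Soc. 34 (1938), 29.
\end{thebibliography}

\end{document}
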